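# A short proof of small-data scattering for the radial Klein–Gordon–Schrödinger system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borges and Chan recently proved scattering for small radial solutions of the Klein–Gordon–Schrödinger system in three dimensions, using bilinear restriction theory. We give a short proof without it. Both nonlinearities are controlled by one trilinear estimate, which follows from linear estimates and five applications of Hölder's inequality. The proof covers the whole known local well-posedness range, including Schrödinger data below $L^2$. It covers the range stated by Borges and Chan except for one triangle of exponents, where we show that their statement is false.

## 1. Results

We consider, on $\mathbb R\times\mathbb R^3$,
$$
(i\partial_t+\Delta)u=nu,\qquad (\partial_t^2-\Delta+1)n=\pm|u|^2, \tag{1}
$$
with $n$ real and $(u,n,\partial_tn)(0)=(u_0,n_0,n_1)\in H^s\times H^r\times H^{r-1}$.

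**Previous work.** Pecher [P1] proved local well-posedness for
$$
s>-\tfrac14,\qquad r>-\tfrac12,\qquad s-1<r<s+2,\qquad r<2s+\tfrac32 .
$$
He also showed that the flow map is not $C^2$ if $r>2s+\frac32$. Global existence for large data, without asymptotics, is due to Colliander, Holmer and Tzirakis [CHT] for $s=r=0$, and to Pecher [P2] for $s\ge0$, $s-\frac12<r<s+\frac32$.

The main theorem of Borges and Chan [BC] states that, for
$$
s\ge0,\qquad s-\tfrac12<r<s+2, \tag{2}
$$
small radial data give global solutions which scatter and are unique in the spaces $Z$ defined in Section 2. Theirs is the only proof I know of. It uses radial Strichartz estimates, the spaces $U^2$ and $V^2$, and two trilinear estimates proved in eleven cases. Three of those cases rest on Candy's bilinear restriction theorem [C].

**Theorem 1.** *Let*
$$
s>-\tfrac14,\qquad r>-\tfrac12,\qquad s-1<r<s+2,\qquad r\le 2s+\tfrac32 .
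$$
*For all sufficiently small radial data in $H^s\times H^r\times H^{r-1}$, the system (1) has a global solution*
$$
u\in C(\mathbb R;H^s),\qquad n\in C(\mathbb R;H^r)\cap C^1(\mathbb R;H^{r-1}). \tag{3}
$$
*It scatters to free solutions in $H^s\times H^r\times H^{r-1}$ as $t\to\pm\infty$. In the first-order form (4) below, it belongs to the resolution space $Z_S^s\times Z_K^r$ of [BC], and it is the only solution in the larger space $X^s_S\times X^r_K$.*

Theorem 1 contains every pair in (2) except those with $0\le s<\frac12$ and $2s+\frac32<r<s+2$. For these pairs the assertion of [BC] is false, even locally in time.

**Theorem 2.** *Let $0\le s<\frac12$, $r>2s+\frac32$ and $T>0$. There are radial $u_0$, arbitrarily small in $H^s$, for which (1) with $n_0=n_1=0$ has no solution on $[-T,T]$ with the regularity (3).*

So we prove the theorem of [BC] for every pair $(s,r)$ for which it is true. The extra triangle enters at the end of [BC, §4.4], where the gain from $\langle D\rangle^{-1}$ is counted twice.

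**What is new.** Because of the Klein–Gordon mass, a resonant interaction always contains two waves of frequency $\gtrsim1$. We put those two in the improved radial Strichartz norms. The third wave can then be put in a norm that loses nothing at low frequency. This removes the need for bilinear restriction estimates.

A single estimate, with three cases, then serves both equations. It also gives the new ranges $-\frac14<s<0$ and $s-1<r\le s-\frac12$ in Theorem 1.

Treating resonant terms by radial Strichartz estimates is an idea of Guo and Nakanishi [GN]. Treating nonresonant terms by modulation bounds follows [BC] and the work of Kato and Kinoshita described there. No result of [BC] is used. Besides textbook Fourier analysis, the proof of Theorem 1 quotes only two basic properties of $U^2$ and $V^2$, and Strichartz's original $L^4$ inequality.

## 2. Spaces and linear estimates

Put $S(t)=e^{it\Delta}$, $K(t)=e^{it\langle D\rangle}$ and $N=n-i\langle D\rangle^{-1}\partial_tn$. Then $n=\operatorname{Re}N$ and $\partial_tn=-\langle D\rangle\operatorname{Im}N$, and (1) becomes
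$$
u=S(t)u_0+A(N,u),\qquad N=K(t)N_0+B(u,u), \tag{4}
$$
where $N_0=N(0)\in H^r$ and
$$
A(N,u)=-i\int_0^tS(t-t')\,(u\operatorname{Re}N)\,dt',\qquad
B(u,v)=\mp i\int_0^tK(t-t')\langle D\rangle^{-1}(u\bar v)\,dt'.
$$
As usual, products of rough functions are defined by their dyadic expansions. Proposition 5 shows that these converge. In Sections 2–4 all functions are radial in $x$.

For $\nu\in2^{\mathbb Z}$, let $\dot P_\nu$ be the sharp Fourier projection to $\nu/2<|\xi|\le\nu$. Let $P_1=\sum_{\nu\le1}\dot P_\nu$, and $P_\lambda=\dot P_\lambda$ for $\lambda=2,4,\dots$. We index mixed norms by reciprocal exponents:
$$
\|w\|_{a,b}=\|w\|_{L_t^{1/a}L_x^{1/b}}.
$$

The space $V^2$ consists of the right-continuous $w:\mathbb R\to L^2$ with
$$
\|w\|_{V^2}=\sup_t\|w(t)\|_2+\sup_{t_0<\dots<t_J}\Big(\sum_j\|w(t_j)-w(t_{j-1})\|_2^2\Big)^{1/2}<\infty .
$$
The space $U^p$ is the atomic space whose atoms are the right-continuous step functions $\sum_j1_{I_j}f_j$, where $(I_j)$ is a finite partition of $\mathbb R$ into intervals and $\sum_j\|f_j\|_2^p\le1$.

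For $E=S$ or $K$, the norms of $w$ in $V_E^2$ and $U^p_E$ are those of its *profile* $E(-t)w(t)$. Let $X_E^\sigma$ and $Z_E^\sigma$ be the Banach spaces of $w\in C(\mathbb R;H^\sigma)$ with finite norms
$$
\|w\|_{X^\sigma_E}=\|\langle D\rangle^\sigma w\|_{V^2_E},\qquad
\|w\|_{Z^\sigma_E}=\Big(\sum_{\lambda\ge1}\lambda^{2\sigma}\|P_\lambda w\|_{U_E^2}^2\Big)^{1/2}.
$$

Bounded radial Fourier multipliers act boundedly on these spaces, so the choice of dyadic cutoffs does not matter. Thus the $Z^\sigma_E$ are the spaces of [BC]. We only omit the normalization that atoms vanish near $-\infty$, which would exclude free waves on the whole line.

We use the following facts from [HHK, §2].

**Embeddings** ([HHK, Proposition 2.4, Corollary 2.6]). We have $U^2\subset V^2\subset U^p$ for $2<p<\infty$. By orthogonality, it follows that $Z_E^\sigma\subset X_E^\sigma$.

**Duality** ([HHK, Theorem 2.8, Proposition 2.10]). For $F\in L^1_{\rm loc}(\mathbb R;L^2)$,
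$$
\Big\|\int_0^tE(t-t')F(t')\,dt'\Big\|_{U^2_E}\lesssim\sup_w\Big|\iint F\bar w\,dx\,dt\Big|, \tag{5}
$$
where $w$ has compact support in time and $\|w\|_{V^2_E}\le1$.

(The cited results give (5) for $F$ with compact time support. In general, if the supremum is finite, the Duhamel integrals of the time truncations of $F$ are Cauchy in $U^2_E$. Otherwise there would be test functions $w_1,w_2,\dots$ on disjoint intervals, each with pairing at least some $\varepsilon>0$. This is impossible, since $\|w_1+\dots+w_J\|_{V_E^2}\lesssim\sqrt J$.)

We need two standard consequences of the definitions and the embeddings.

**Transfer.** Suppose $P$ is a frequency projection and $\|E(t)Pf\|_{a,b}\le C\|f\|_2$. Then
$$
\|Pw\|_{a,b}\lesssim C\|w\|_{V_E^2}\quad\text{if }a<\tfrac12,\qquad
\|Pw\|_{a,b}\le C\|w\|_{U_E^2}\quad\text{if }a=\tfrac12 . \tag{6}
$$
This is trivial for $a=0$. For $a>0$, sum over the steps of a $U^{1/a}$ atom and use the embeddings.

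**Modulation.** Fix a Schwartz function $\kappa$ with $\int\kappa=1$ and $\operatorname{supp}\hat\kappa\subset[-1,1]$. Given $L>0$, define $w^\flat$ by convolving the profile of $w$ with $L\kappa(Lt)$, and set $w^\sharp=w-w^\flat$.

The profile of $w^\flat$ has time frequencies in $[-L,L]$. Moreover, $w^\flat$ is an average of the functions $E(\tau)w(\cdot-\tau)$, which have the same norms as $w$. So $w^\flat$ obeys every bound that (6) gives for $w$. Finally,
$$
\|w^\sharp\|_{L^2_{t,x}}\lesssim L^{-1/2}\|w\|_{V_E^2}. \tag{7}
$$
This follows from Minkowski's inequality, because the profile $p$ satisfies
$$
\int\|p(t+\tau)-p(t)\|_2^2\,dt=\int_0^{|\tau|}\sum_{j\in\mathbb Z}\|p(t+(j+1)\tau)-p(t+j\tau)\|_2^2\,dt\le|\tau|\,\|p\|_{V^2}^2 .
$$

**Strichartz estimates.** Strichartz [S] proved $\|K(t)f\|_{L^4_{t,x}}\lesssim\|f\|_{H^{1/2}}$. Interpolating with conservation of the $L^2$ norm gives, for $0\le\theta\le\frac14$,
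$$
\|K(t)f\|_{\theta,\frac12-\theta}\lesssim\langle h\rangle^{2\theta}\|f\|_2\qquad\text{if }\operatorname{supp}\hat f\subset\{|\xi|\le2h\}. \tag{8}
$$

Radial symmetry is used only through the next lemma, due to Guo and Wang [GW] following Shao [Sh]. We include the short proof.

**Lemma 3.** *Let $0\le a\le\frac12$, $b\ge0$ and $2a+5b<\frac52$, or let $(a,b)=(0,\frac12)$. For radial $f$ and $\nu\in2^{\mathbb Z}$,*
$$
\|S(t)\dot P_\nu f\|_{a,b}\lesssim\nu^{\frac32-2a-3b}\|f\|_2,\qquad
\|K(t)\dot P_\nu f\|_{a,b}\lesssim_\nu\|f\|_2 .
$$

*Proof.* The power of $\nu$ comes from scaling, so we fix $\nu$ and take $\|f\|_2=1$. For $a=0$, use Bernstein's inequality. By Hölder's and Bernstein's inequalities, it remains to bound the norms $L_t^2L_x^q$ with $\frac{10}3<q<\infty$.

By radial Fourier inversion, the wave equals $\phi(t,|x|)/|x|$, where
$$
\phi(t,y)=\int_0^\infty e^{it\omega(\rho)}\sin(y\rho)\chi(\rho)g(\rho)\,d\rho .
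$$
Here $\|g\|_2\lesssim1$, $\chi\in C_c^\infty(0,\infty)$ is a fixed real cutoff, and $\omega(\rho)$ is $-\rho^2$ or $\langle\rho\rangle$. Neither $\omega'$ nor $\omega''$ vanishes on $\operatorname{supp}\chi$. We claim that for $R\ge1$,
$$
\|\phi\|_{L_t^2L^2_y(0,R)}\lesssim R^{1/2},\qquad \|\phi\|_{L_t^2L_y^\infty(0,R)}\lesssim R^{1/4}.
$$

The first bound is Plancherel's theorem in $t$, for each fixed $y$.

For the second, the $TT^*$ kernel of $g\mapsto\phi$ is $\int e^{it\omega}\sin(y\rho)\sin(y'\rho)\chi^2\,d\rho$. It is $O(|t|^{-1/2})$ by van der Corput's lemma. For $y,y'\le R$ and $|t|\ge CR$, it is $O(|t|^{-2})$ by integration by parts. Its supremum over $y,y'\le R$ therefore has $L^1_t$ norm $O(R^{1/2})$, and Young's inequality proves the claim.

By Hölder's inequality, the $L_t^2L_x^q$ norm of the wave on $R/2\le|x|\le R$ is
$$
\lesssim R^{\frac2q-1}R^{\frac14+\frac1{2q}}=R^{\frac5{2q}-\frac34}.
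$$
This is summable over dyadic $R\ge1$, since $q>\frac{10}3$. On $|x|\le1$ the wave is at most $\sup_{y\le1}|\partial_y\phi|$, which is bounded in $L^2_t$ by the same $TT^*$ argument. ∎

## 3. The trilinear estimate

**Proposition 4.** *Let $0<\theta\le\frac1{10}$. Let $\lambda_1,\lambda_2\ge1$ be dyadic, with minimum $\ell$ and maximum $h$. Let $\tilde N$ be $N$ or $\bar N$. If one of $N,u,v$ has compact support in time, then*
$$
\Big|\iint\tilde N\,P_{\lambda_1}u\,\overline{P_{\lambda_2}v}\,dx\,dt\Big|
\lesssim \ell^{1/2}h^{2\theta-1}\,\|N\|_{V^2_K}\|u\|_{V_S^2}\|v\|_{V_S^2}. \tag{9}
$$
*This also holds for $\theta=0$ if $u$ and $v$ are measured in $U_S^2$.*

*Proof.* Normalize the three norms to be at most $1$. Complex conjugation exchanges the roles of $u$ and $v$. It therefore suffices to take $u=\dot P_\ell u$ and $v=\dot P_hv$, now with any $\ell\le h$ in $2^{\mathbb Z}$, and to prove
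$$
\Big|\iint\tilde Nu\bar v\,dx\,dt\Big|\lesssim(\ell^{1/10}+\ell^{1/2})\langle h\rangle^{2\theta-1}. \tag{10}
$$
Indeed, (10) can be summed over the pieces of $P_1$.

Write $\xi,\eta$ for the frequencies of $u,v$. Only frequencies of $N$ of size $|\xi-\eta|\le2h$ contribute, and we discard the others. There are three cases.

*Case 1: either $h\le\frac12$, or $h\ge16$ and $\ell\le h/4$.* In the first alternative, $\big||\eta|^2-|\xi|^2\big|\le\frac14$. In the second, $|\eta|^2-|\xi|^2\ge\frac3{16}h^2$ and $\langle\xi-\eta\rangle\le2h\le\frac18h^2$. In both,
$$
\big||\eta|^2-|\xi|^2\pm\langle\xi-\eta\rangle\big|\ge\tfrac1{20}\langle h\rangle^2 .
$$
Apply the modulation splitting with $L=\langle h\rangle^2/100$. The time frequencies of the three $\flat$ parts cannot cancel, so $\iint\tilde N^\flat u^\flat\overline{v^\flat}=0$. This integral converges absolutely, since one factor decays rapidly in time. The remaining terms are
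$$
\text{(1a)}\ \ \tilde N^\sharp u\bar v,\qquad
\text{(1b)}\ \ \tilde N^\flat u\overline{v^\sharp},\qquad
\text{(1c)}\ \ \tilde N^\flat u^\sharp\overline{v^\flat}.
$$

*Case 2: $h\ge1$ and $\ell\ge h/2$.* Here $u$ and $v$ have comparable frequencies $\gtrsim1$.

*Case 3: $1\le h\le8$ and $\ell\le h/4$.* Here $\frac14\le|\xi-\eta|\le16$, so we may restrict $N$ to these frequencies.

Apply Hölder's inequality with the following exponents $(a,b)$. In each row they add up to $(1,1)$.

| | $\tilde N$ | $u$ | $v$ | bounds for the three factors |
|---|---|---|---|---|
| 1a | $(\frac12,\frac12)$ | $(\frac12-\theta,\theta)$ | $(\theta,\frac12-\theta)$ | $\langle h\rangle^{-1}\cdot\ell^{\frac12-\theta}\cdot h^{\theta}$ |
| 1b | $(\theta,\frac12-\theta)$ | $(\frac12-\theta,\theta)$ | $(\frac12,\frac12)$ | $\langle h\rangle^{2\theta}\cdot\ell^{\frac12-\theta}\cdot\langle h\rangle^{-1}$ |
| 1c | $(\theta,\frac12-\theta)$ | $(\frac12,\frac13)$ | $(\frac12-\theta,\frac16+\theta)$ | $\langle h\rangle^{2\theta}\cdot\ell^{\frac12}\langle h\rangle^{-1}\cdot h^{-\theta}$ |
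| 2 | $(\theta,\frac12-\theta)$ | $(\frac12-\frac\theta2,\frac14+\frac\theta2)$ | $(\frac12-\frac\theta2,\frac14+\frac\theta2)$ | $h^{2\theta}\cdot\ell^{-\frac14-\frac\theta2}\cdot h^{-\frac14-\frac\theta2}$ |
| 3 | $(\frac25,\frac13)$ | $(\frac15,\frac13)$ | $(\frac25,\frac13)$ | $1\cdot\ell^{\frac1{10}}\cdot1$ |

The $\sharp$ factors are bounded by (7). In row 1c we also use Bernstein's inequality from $L^2_x$ to $L^3_x$, which costs $\ell^{1/2}$. The factor $\tilde N$ in rows 1b, 1c and 2 is bounded by (8) and (6). All other factors are bounded by Lemma 3 and (6). In particular, the pair $(\frac25,\frac13)$ is allowed because $\frac45+\frac53=\frac{37}{15}<\frac52$.

For $\theta>0$, every use of (6) has $a<\frac12$. For $\theta=0$, it has $a=\frac12$ only for $u$ or $v$, which are then measured in $U^2_S$.

The first four products are $\lesssim\ell^{\frac12-\theta}\langle h\rangle^{2\theta-1}$, using $\ell\le h$ in row 1c and $\ell\sim h\ge1$ in row 2. In row 3 we have $h\sim1$. This proves (10). ∎

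## 4. Proof of Theorem 1

**Proposition 5.** *Suppose that*
$$
\sigma_0+\sigma_1+\sigma_2>-\tfrac12,\qquad\sigma_1+\sigma_2>-\tfrac12,\qquad\sigma_0+\sigma_2>-1,\qquad\sigma_0+\sigma_1>-1. \tag{11}
$$
*Then*
$$
\|A(N,u)\|_{Z_S^{-\sigma_2}}\lesssim\|N\|_{X_K^{\sigma_0}}\|u\|_{X_S^{\sigma_1}},\qquad
\|B(u,v)\|_{Z_K^{1-\sigma_0}}\lesssim\|u\|_{X_S^{\sigma_1}}\|v\|_{X_S^{\sigma_2}} .
$$
*If the integrands in $A$ and $B$ are multiplied by $1_{[-T,T)}$, the constants tend to $0$ as $T\to0$.*

*Proof.* Expand $A$ and $B$ into the pieces $P_{\lambda_2}A(P_\mu N,P_{\lambda_1}u)$ and $P_\mu B(P_{\lambda_1}u,P_{\lambda_2}v)$. By (5) and (9), each piece is a real-bilinear map between the stated spaces, of norm
$$
\lesssim c=\mu^{-\sigma_0}\lambda_1^{-\sigma_1}\lambda_2^{-\sigma_2}\,\ell^{1/2}h^{2\theta-1}.
$$

A piece vanishes unless the two largest of $\mu,\lambda_1,\lambda_2$ are comparable, and hence comparable to $h$. In that case $c$ is comparable to a power of $h$ times a power of the smallest frequency. Up to a constant, it is therefore bounded by its largest value at the four points
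$$
(\mu,\lambda_1,\lambda_2)=(h,h,h),\quad(1,h,h),\quad(h,1,h),\quad(h,h,1).
$$
The four conditions (11) say, in this order, that these values are negative powers of $h$ when $\theta$ is small. For each $h$ there are $O(\log 2h)$ nonzero pieces, so the norms are summable.

The cutoff $1_{[-T,T)}$ can be absorbed into the test function in (5), so these bounds hold uniformly in $T$. With the cutoff, each fixed piece also has norm $O(T)$, by (5) and the inequalities of Hölder and Bernstein. Dominated convergence gives the last assertion. ∎

Assume first that $r<2s+\frac32$. Under the hypotheses of Theorem 1, both $(r,s,-s)$ and $(1-r,s,s)$ satisfy (11). Write $\mathcal X=X^s_S\times X_K^r$ and $\mathcal Z=Z_S^s\times Z_K^r$. For $W=(u,N)$ and $W'=(u',N')$, set
$$
Q(W,W')=\big(A(N,u'),\,B(u,u')\big).
$$
By Proposition 5, $Q$ is a bounded real-bilinear map $\mathcal X\times\mathcal X\to\mathcal Z\subset\mathcal X$.

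**Existence.** Equation (4) reads $W=W_0+Q(W,W)$, where $W_0$ is the free solution and $\|W_0\|_{\mathcal Z}\lesssim\|u_0\|_{H^s}+\|N_0\|_{H^r}$. For small data, the contraction principle gives a solution in $\mathcal X$. The equation then shows that it lies in $\mathcal Z$. In particular, (3) holds.

**Scattering.** A function of finite quadratic variation has limits at $\pm\infty$. Hence $S(-t)u(t)$ converges in $H^s$, and $K(-t)N(t)$ converges in $H^r$. This is scattering for $(u,n,\partial_tn)$.

**Uniqueness.** Let $W,W'\in\mathcal X$ be solutions, of any size, with the same data. Let $Q_T$ be $Q$ with the time cutoff, and put $G=Q_T(W,W)-Q_T(W',W')$. Then $G=W-W'$ on $[-T,T]$, so
$$
G=Q_T(G,W)+Q_T(W',G).
$$
By Proposition 5, $G=0$ once $T$ is small in terms of $\|W\|_{\mathcal X}+\|W'\|_{\mathcal X}$. These norms are invariant under time translation. Repeating the argument with the same $T$ gives $W=W'$.

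**The line $r=2s+\frac32$.** Here $-\frac14<s<\frac12$ and $r>1$. The case just proved applies to the pair $(s,1)$. It gives a solution with $u\in Z^s_S$, unique in $X_S^s\times X_K^1$. It remains to show that $B(u,u)\in Z^r_K$.

The sequence $\alpha_\lambda=\lambda^s\|P_\lambda u\|_{U_S^2}$ is square summable. By (5), and (9) with $\theta=0$,
$$
\mu^r\|P_\mu B(u,u)\|_{U^2_K}
\lesssim\mu^{r-1}\sum_{h\ge\mu/2}\ \sum_{1\le\ell\le h}\ell^{\frac12-s}h^{-1-s}\alpha_\ell\alpha_h
\lesssim\big(\sup_\lambda\alpha_\lambda\big)\sum_{h\ge\mu/2}\Big(\frac\mu h\Big)^{2s+\frac12}\alpha_h .
$$
Since $2s+\frac12>0$, this is square summable in $\mu$ by Young's inequality. Thus $N\in Z^r_K$, and scattering follows as before. Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

This section is not needed for Theorem 1. The obstruction is the resonance of three high frequencies. We use it to turn Pecher's threshold for smoothness of the flow map [P1] into nonexistence for radial data.

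Decreasing $r$ only strengthens the claim, so assume
$$
2s+\tfrac32<r<\min\big(2s+\tfrac74,\ s+2\big).
$$
Suppose that for every sufficiently small radial $f\in H^s$ there is a solution $(u,N)\in C([-T,T];H^s\times H^r)$ with data $(f,0)$.

**Step 1: it is the solution of Theorem 1 for the pair $(s,1)$.** We use the classical estimate $\|S(t)f\|_{L^{8/3}_tL^4_x}\lesssim\|f\|_2$, which needs no symmetry [T, Theorem 2.3].

Since $r>\frac32$, the function $n$ is bounded. So $nu\in L^1_tL^2_x$, and $(u,N)\in L_t^{8/3}L_x^4\times L_t^\infty H^1$ on $[-T,T]$. By (6), the solution of Theorem 1 also lies in this class.

On a time interval $I$, Hölder's and Sobolev's inequalities give
$$
\|nu\|_{L^1L^2}\lesssim|I|^{5/8}\|n\|_{L^\infty H^1}\|u\|_{L^{8/3}L^4},\qquad
\|u\bar v\|_{L^1L^2}\le|I|^{1/4}\|u\|_{L^{8/3}L^4}\|v\|_{L^{8/3}L^4}.
$$
Applied to the difference of the two solutions in (4), on successive short intervals, these show that the solutions agree.

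**Step 2: the first iterate lies in $H^r$.** Let $w=u-Sf=A(N,u)$. Proposition 5 with $(1,s,-s-\frac14)$ gives $w\in X_S^{s+1/4}$. With $(1-r,s+\frac14,s)$ and $(1-r,s,s+\frac14)$, it then gives
$$
N-B(Sf,Sf)=B(w,u)+B(Sf,w)\in X_K^r .
$$
Therefore
$$
B(Sf,Sf)\in C([-T,T];H^r). \tag{12}
$$
By homogeneity, (12) holds for every radial $f\in H^s$.

**Step 3: a uniform bound.** Choose $\psi\in C_c^\infty(-T,T)$ with $\hat\psi\ge0$ and $\hat\psi(0)>0$. For large $\lambda$, define
$$
\hat f_\lambda(\xi)=|\xi|^{-1}1_{[\lambda,\lambda+1]}(|\xi|),\qquad
\hat g_\lambda(\xi)=|\xi|^{-1}1_{[\lambda/2,2\lambda]}(|\xi|).
$$
Then $\|f_\lambda\|_{H^s}\sim\lambda^s$ and $\|g_\lambda\|_{H^{1-r}}\sim\lambda^{\frac32-r}$. Consider the bounded sesquilinear forms on $H^s_{\rm rad}$ given by
$$
\Lambda_\lambda(f,f')=\iint\psi(t)\,S(t)f\;\overline{S(t)f'}\;\overline{K(t)g_\lambda}\,dx\,dt .
$$
Integration by parts in $t$ and (12) give
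$$
|\Lambda_\lambda(f,f)|=\Big|\int\psi'(t)\,\big\langle K(-t)B(Sf,Sf)(t),\langle D\rangle g_\lambda\big\rangle\,dt\Big|\le C_f\,\lambda^{\frac32-r}.
$$
By polarization and the uniform boundedness principle, we may take $C_f=C\|f\|_{H^s}^2$. In particular,
$$
|\Lambda_\lambda(f_\lambda,f_\lambda)|\lesssim\lambda^{2s+\frac32-r}\longrightarrow0\qquad(\lambda\to\infty). \tag{13}
$$

**Step 4: a lower bound.** By Plancherel's theorem, $\Lambda_\lambda(f_\lambda,f_\lambda)$ is a fixed positive multiple of
$$
\iint\hat\psi\big(|\xi|^2-|\eta|^2+\langle\xi-\eta\rangle\big)\,\hat f_\lambda(\xi)\hat f_\lambda(\eta)\hat g_\lambda(\xi-\eta)\,d\xi\,d\eta .
$$
Use the variables $\rho_1=|\xi|$, $\rho_2=|\eta|$, $\rho=|\xi-\eta|$. The measure becomes $8\pi^2\rho_1\rho_2\rho\,d\rho_1d\rho_2d\rho$ on the set $|\rho_1-\rho_2|\le\rho\le\rho_1+\rho_2$. These inequalities hold throughout our ranges, so the integral equals
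$$
8\pi^2\int_\lambda^{\lambda+1}\!\!\int_\lambda^{\lambda+1}\!\!\int_{\lambda/2}^{2\lambda}\hat\psi\big(\rho_1^2-\rho_2^2+\langle\rho\rangle\big)\,d\rho\,d\rho_1\,d\rho_2 .
$$

The integrand is nonnegative. If $\frac12\le\rho_2-\rho_1\le\frac34$, then $\lambda\le\rho_2^2-\rho_1^2\le\frac32(\lambda+1)$. The argument of $\hat\psi$ then vanishes at a point $\rho$ well inside $[\lambda/2,2\lambda]$. This argument is $1$-Lipschitz in $\rho$, so the inner integral is $\gtrsim1$.

These pairs $(\rho_1,\rho_2)$ form a set of fixed positive area. Hence $\Lambda_\lambda(f_\lambda,f_\lambda)\gtrsim1$, contradicting (13). ∎
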